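\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the number of long runs of quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of Shkredov's upper bound for the number of disjoint intervals consisting of quadratic residues, or of non--residues, modulo a prime. Long runs are compared with short runs directly, by Parseval's identity on the circle, and no estimate for a multiplicative energy is needed.
}

\section{Introduction}

Fix a prime $p\ge 5$, and write $\mathcal R$ and $\mathcal N$ for the sets of quadratic residues and non--residues in $\F_p^*$. A classical problem asks how long an interval inside one of these sets can be, and Burgess \cite{Burgess63} showed that its length is $O(p^{1/4}\log p)$. One can also ask how many long intervals there are. For $A\subset\F_p$ let $S^A(h)$ be the largest number of pairwise disjoint intervals $\{x,x+1,\dots,x+h-1\}$ contained in $A$. Bounds for $S^{\mathcal R}(h)$ follow from the mean value theorems for character sums of Friedlander and Iwaniec \cite{FI}, Heath-Brown \cite{HB} and Shao \cite{Shao}. The last of these gives
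\[
    S^{\mathcal R}(h)\ll_{\varepsilon,r} p^{1/2+1/(2r)+\varepsilon}h^{-2}
    \qquad\text{for } h\ge p^{1/(2r)},
\]
for every positive integer $r$ and every $\varepsilon>0$. Shkredov \cite[Theorem 1]{Sh} replaced the factor $p^{1/(2r)+\varepsilon}$ by logarithms and allowed $h$ to be of order $\log p$. His result also covers the sets
\[
    \mathcal Q_{a,a+1}=\Big\{x\ne -a:\ \frac{x+a+1}{x+a}\in\mathcal R\Big\},\qquad
    \mathcal Q'_{a,a+1}=\Big\{x\ne -a:\ \frac{x+a+1}{x+a}\in\mathcal N\Big\}.
\]
To state it, let $\log$ denote the binary logarithm and put
\[
    S^*(h)=\max_{a\in\F_p}\ \max\big\{S^{\mathcal R}(h),\ S^{\mathcal N}(h),\ S^{\mathcal Q_{a,a+1}}(h),\ S^{\mathcal Q'_{a,a+1}}(2h)\big\}.
\]

\begin{theorem}[Shkredov]\label{t:main}
Suppose that a constant $C>0$ and a positive integer $h$ satisfy
\begin{equation}\label{cond:h}
    h\ge 2\log p-4\log(C\log p)+4 .
\end{equation}
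Then
\begin{equation}\label{f:main}
    S^*(h)\ll \frac{C_*\sqrt p\,\log^2p}{h^2}\cdot
    \log^2\Big(\frac{4h}{\min\{h,2\log p\}}\Big)\cdot\delta_p(h),
\end{equation}
where
\[
    (C_*,\delta_p(h))=
    \begin{cases}
        (C,\,1), & h\le 2\log p,\\
        (1,\,h/\log p), & 2\log p<h\le\log^2p,\\
        (1,\,\log p), & h>\log^2p .
    \end{cases}
\]
\end{theorem}

The implied constant is absolute if $h>2\log p$ or $C\ge1$, and in these cases $C$ may vary with $p$ and $h$. In the remaining case the implied constant is $O(1/C)$. The proof in \cite{Sh} has the same dependence, because it absorbs a term of order $\sqrt p\log p$ into $C\sqrt p\log p$.

We obtain Theorem \ref{t:main} from the following two estimates. They show that the middle factor of \eqref{f:main} can be deleted.

\begin{theorem}\label{t:clean}
For every positive integer $h$,
\begin{equation}\label{f:short}
    S^*(h)\ll\frac{2^{-h/2}p+\sqrt p\,\log p}{h}.
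\end{equation}
If $h>\log^2p$, then also
\begin{equation}\label{f:long}
    S^*(h)\ll\frac{\sqrt p\,\log^3p}{h^2}.
\end{equation}
\end{theorem}

Estimate \eqref{f:short} is a routine consequence of Weil's bound, so the difficulty is the second power of $h$ in \eqref{f:long}. The known way to gain it goes back to Burgess \cite{Burgess62}: division by a small prime $q$ turns one long run into $q$ short runs. The arguments of \cite{HB}, \cite{Shao} and \cite{Sh} then count the overlaps between the short runs produced by different primes. In \cite[Lemma 3]{Sh} this count is a multiplicative energy, which is estimated by the method of Shao \cite[Proposition 1.3]{Shao} in the form given by Bourgain, Konyagin and Shparlinski \cite[Lemma 2]{BKS}.

We keep two ideas from these works. One is Burgess's division by $q$, performed on the real line as in \cite[Section 3]{HB}. The other is Shao's combination of Parseval's identity with a bound for the number of divisors of a frequency (of prime divisors, in \cite{Sh}). The new point is that the overlaps need not be counted. We take the Fourier expansion of the set of \emph{all short} runs, rather than of the given long ones. Each prime $q$, considered alone, then forces this set to have a certain amount of Fourier mass on the multiples of $q$, and it only remains to sum over $q$.

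Section \ref{sec:def} fixes the notation and states the two classical estimates that we quote. Section \ref{sec:proof} contains the whole proof, and Section \ref{sec:concl} compares it with the original one.

\section{Definitions}\label{sec:def}

Throughout, $\chi$ is the Legendre symbol modulo $p$, the letter $q$ denotes a prime, and $L=\log p$. A \emph{run of length $k$} is a sequence of $k$ consecutive integers, or elements of $\F_p$, on which $\chi$ is constant and non--zero. The number of such runs in $\F_p$, disjoint or not, is
\[
    M(k)=|\{x\in\F_p:\ \chi(x)=\chi(x+1)=\dots=\chi(x+k-1)\ne0\}| .
\]
This is a non--increasing function of $k$.

The Fourier coefficients of $f\in L^2(\mathbb R/\Z)$ are $\widehat f(m)=\int_0^1f(t)e^{-2\pi imt}\,dt$, $m\in\Z$, and Parseval's identity reads $\sum_m|\widehat f(m)|^2=\int_0^1|f|^2$.

We quote Chebyshev's estimate
\begin{equation}\label{f:Cheb}
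    \sum_{q\le y}\log q\gg y\qquad(y\ge2),
\end{equation}
and Weil's bound \cite[Theorem 11.23]{IK}: for every non--empty set $J\subseteq\F_p$,
\begin{equation}\label{f:Weil}
    \Big|\sum_{x\in\F_p}\prod_{j\in J}\chi(x+j)\Big|\le|J|\sqrt p .
\end{equation}
For $1\le k\le p$, expanding the product below and applying \eqref{f:Weil} to each non--constant term gives the familiar inequality
\begin{equation}\label{f:M}
    M(k)\le\sum_{\eta=\pm1}\ \sum_{x\in\F_p}\ \prod_{j=0}^{k-1}\frac{1+\eta\chi(x+j)}2
    \le 2\big(2^{-k}p+k\sqrt p\,\big).
\end{equation}

\section{The proof of the main result}\label{sec:proof}

The following lemma says that long runs are much rarer than short ones.

\begin{lemma}\label{l:runs}
If $k$ and $l$ are positive integers with $l\ge2k$ and $M(k)\le p/2$, then
\[
    M(l)\ll\frac{k\log p}{l}\,M(k).
\]
\end{lemma}

\begin{proof}
For real $t$ put $f_j(t)=1$ if the $j$ integers in $[pt,pt+j)$ form a run, and $f_j(t)=0$ otherwise. As a function on $\mathbb R/\Z$, this is the indicator of $M(j)$ disjoint arcs of length $1/p$. Write $f=f_k$ and $\alpha=\int_0^1f=M(k)/p\le1/2$.

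Let $q\le l/k$. If an integer $n$ lies in $[pt,pt+k)$, then $qn$ lies in $[pqt,pqt+l)$. Since $\chi(qn)=\chi(q)\chi(n)$, it follows that
\[
    f_l(qt)=1\quad\Longrightarrow\quad f(t)=1 .
\]
The condition on the left is unchanged by the shift $t\mapsto t+1/q$. Hence the average
\[
    g(t)=\frac1q\sum_{b=0}^{q-1}f\Big(t+\frac bq\Big)
\]
equals $1$ on the set $\{t\in\mathbb R/\Z: f_l(qt)=1\}$. This set has measure $M(l)/p$, because the map $t\mapsto qt$ preserves measure. Also, $\widehat g(m)=\widehat f(m)$ if $q\mid m$, and $\widehat g(m)=0$ otherwise. So Parseval's identity gives
\begin{equation}\label{f:key}
    \frac{M(l)}{4p}\le\int_0^1(g(t)-\alpha)^2\,dt=\sum_{m\ne0,\ q\mid m}|\widehat f(m)|^2 .
\end{equation}
Multiply \eqref{f:key} by $\log q$ and sum over the primes $q\le l/k$. By \eqref{f:Cheb} and the inequality $\sum_{q\mid m}\log q\le\log|m|$, we get
\begin{equation}\label{f:summed}
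    \frac lk\cdot\frac{M(l)}p\ll\sum_{m\ne0}|\widehat f(m)|^2\log|m| .
\end{equation}

The terms with $|m|\le p^2$ contribute at most $2L\int_0^1f^2=2\alpha L$. Each of the $\alpha p$ arcs of $f$ contributes at most $1/|m|$ to $|\widehat f(m)|$, so the other terms add up to at most
\[
    \alpha^2p^2\sum_{|m|>p^2}\frac{\log|m|}{m^2}\ll\alpha^2L .
\]
Thus the right--hand side of \eqref{f:summed} is $O(\alpha L)=O(L\,M(k)/p)$, which is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clean}]
We may assume that $p$ is large, because $S^*(h)\le p$ for all $h$ and $S^*(h)=0$ for $h\ge p$. Put $l=\lceil h/2\rceil$. We first check that
\begin{equation}\label{f:SM}
    S^*(h)\le 2M(l)/h .
\end{equation}
An interval of length $l$ in $\mathcal R$ or $\mathcal N$ is a run. If $x,\dots,x+l-1\in\mathcal Q_{a,a+1}$, then a run of length $l$ starts at $x+a$. If $x,\dots,x+2l-1\in\mathcal Q'_{a,a+1}$, then $\chi$ is non--zero and alternates in sign on $x+a,\dots,x+a+2l$, so a run of length $l$ starts at $2^{-1}(x+a)$. Hence each of the first three sets contains at most $M(l)$ intervals of length $l$, and the fourth contains at most $M(l)$ intervals of length $2l$. On the other hand, an interval of length $h$ has at least $h/2$ subintervals of length $l$, and an interval of length $2h$ has at least $h/2$ subintervals of length $2l$. Disjoint intervals share no subintervals, and \eqref{f:SM} follows.

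Now let $k=\lceil L/2\rceil$, so that $M(k)\ll\sqrt p\,L$ by \eqref{f:M}. Using \eqref{f:M} if $l\le k$, and $M(l)\le M(k)$ if $l>k$, we get
\[
    M(l)\ll2^{-h/2}p+\sqrt p\,L .
\]
Together with \eqref{f:SM} this proves \eqref{f:short}. If $h>L^2$, then $l\ge2k$ and $M(k)\le p/2$, since $p$ is large. Lemma \ref{l:runs} now gives
\[
    M(l)\ll\frac{kL}{l}\cdot\sqrt p\,L\ll\frac{\sqrt p\,L^3}{h},
\]
and \eqref{f:SM} turns this into \eqref{f:long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The middle factor of \eqref{f:main} is at least $4$, so we may ignore it. For $h>L^2$ the required bound is \eqref{f:long}. For $2L<h\le L^2$ it is $S^*(h)\ll\sqrt p\,L/h$, which follows from \eqref{f:short} because $2^{-h/2}p<1$. Finally, let $h\le2L$. Condition \eqref{cond:h} gives $2^{-h/2}p\le2^{-h/4}p\le C\sqrt p\,L$, and so \eqref{f:short} yields
\[
    S^*(h)\ll\frac{(C+1)\sqrt p\,L}{h}\le\frac{2(C+1)\sqrt p\,L^2}{h^2}.\qedhere
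\]
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proof in \cite{Sh} embeds a ratio set in an intersection of shifts of $\mathcal R$ and $\mathcal N$, and passes from the ratio set to a multiplicative energy by the Cauchy--Schwarz inequality. It then smooths the energy, separates the diagonal, counts the solutions of a linear congruence, and applies the Erd\H os--Tur\'an inequality and Cauchy--Schwarz again. Only then does it reach a sum of squared Fourier coefficients. Inequality \eqref{f:key} replaces all of these steps. Moreover, Lemma \ref{l:runs} places no upper bound on $l$, so we do not need Burgess's theorem on the longest run, which is used in \cite{Sh} to check the hypothesis of the energy estimate.

The saving of the middle factor of \eqref{f:main} is not special to our method. It can also be extracted from \cite[Lemma 3]{Sh} by keeping track of the logarithms in that lemma.

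Since Lemma \ref{l:runs} counts all runs, it gives
\[
    |\mathcal R\cap(\mathcal R-1)\cap\dots\cap(\mathcal R-h)|\le M(h)\ll\frac{\sqrt p\,\log^3p}{h}
    \qquad(h>\log^2p)
\]
directly, without the covering argument of \cite[Corollary 7]{Sh}. Lastly, the proof of the lemma uses only that $\chi$ is periodic and completely multiplicative, so the lemma holds for every Dirichlet character modulo $p$.

\end{document}
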